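# A census of flat F-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which duality monodromies and which amounts of supersymmetry occur in smooth compact Minkowski vacua of IIB supergravity in three or more dimensions, and when the internal manifold can be non-spin. Apart from monodromy generated by at most one reflection, there are exactly 43 possibilities, 15 of them non-spin, and we find the highest dimension for each. In four dimensions $\mathcal N=1$ supersymmetry is impossible with $\mathrm{SL}(2,\mathbb Z)$ monodromy, but it occurs for every dihedral subgroup of $\mathrm{GL}(2,\mathbb Z)$, including on a non-spin flat manifold with non-abelian monodromy.

## 1 Introduction

A IIB background carries a bundle for the duality group. This group acts on the fermions through a double cover, so the internal manifold $X$ need not be spin [4–6]. Cheng, Melnikov and Minasian [1] studied the simplest such backgrounds, flat $\mathrm{SL}(2,\mathbb Z)$ bundles over smooth Ricci-flat spaces. They described the compactification on an Enriques surface, known in F-theory from [2], both on the worldsheet and in supergravity. They also gave further examples and a T-dual on a $\mathrm{Pin}^-$ manifold, and they asked for a systematic exploration.

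We carry out that exploration for all spacetime dimensions $d\ge3$ and for the full duality group $\mathrm{GL}(2,\mathbb Z)$. The monodromy group $M$ of a smooth compact vacuum is necessarily finite. It is therefore cyclic, $C_m$, or dihedral, $D_m$, of order $m$ or $2m$, with $m\in\{1,2,3,4,6\}$. For $m=1$ supersymmetry just means that $X$ has an ordinary parallel spinor. The remaining cases are settled as follows.

**Theorem.** *Let $d\ge3$ and $m\ge2$. A smooth compact vacuum with monodromy $M$ and exactly $Q>0$ supercharges exists on a spin (respectively non-spin) manifold if and only if $d$ is at most the first (respectively second) entry below. A dash means that there is none, and no other values of $Q$ occur.*

| $M$ | $Q=16$ | $Q=12$ | $Q=8$ | $Q=4$ |
|---|---|---|---|---|
| $C_2$ | 7 / – | – / – | 5 / 6 | 3 / 3 |
| $C_3$ | 7 / – | 3 / – | 5 / – | 3 / – |
| $C_4$ | 7 / – | 3 / – | 5 / 5 | 3 / 3 |
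| $C_6$ | 7 / – | 3 / – | 5 / 5 | 3 / 3 |

| $M$ | $Q=8$ | $Q=6$ | $Q=4$ | $Q=2$ |
|---|---|---|---|---|
| $D_2$ | 5 / 4 | – / – | 4 / 4 | 3 / 3 |
| $D_3$ | 4 / – | – / – | 4 / – | 3 / – |
| $D_4$ | 4 / 3 | 3 / – | 4 / 4 | 3 / 3 |
| $D_6$ | 4 / 3 | – / – | 4 / 3 | 3 / 3 |

Several consequences stand out. First, the Enriques surface gives the only non-spin vacuum geometry with $d\ge6$. Second, four-dimensional $\mathcal N=1$ vacua require reflections, and for $D_3,D_4,D_6$ the axio-dilaton is frozen. Third, such vacua can be non-spin precisely for $D_2$ and $D_4$. Finally, $D_4$ is the only monodromy with $m\geq2$ that allows $\mathcal N=3$ in three dimensions.

Of the 15 non-spin entries, the two with $M=C_2$ are realized in [1]. The $Q=16$ entries are the vacua of [3], the other cyclic spin entries with $Q=8,4$ are mapping tori of the kind considered in [1], and the $Q=12$ entries use the S-fold twist of [7]. Freely acting perturbative orientifolds go back to [8,9], and our $D_2$ vacua are close relatives of those models. Our tools also have precedents: parallel spinors on $\mathrm{Spin}^c$ and non-simply connected manifolds [10,11], spin structures on flat manifolds [12], and Calabi–Yau threefolds that are free dihedral quotients [13,14]. To our knowledge the classification, and the vacua with non-abelian monodromy, are new.

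The theorem concerns two-derivative supergravity with the correct global structure for the fermions. It lists the triples $(M,Q,\text{spin type})$, not the individual manifolds or discrete theta angles.

Section 2 reduces the problem to holonomy and illustrates it with an example. Section 3 proves the bounds in the theorem, and section 4 attains them. Section 5 treats massless spectra and dual descriptions, and an outlook follows. The appendix collects two crystallographic facts.

## 2 Supersymmetry and the duality bundle

### 2.1 The axio-dilaton is constant

By a *vacuum* we mean a solution on $\mathbb R^{1,d-1}\times X$ with a product metric and vanishing three- and five-form field strengths. Here $X$ is closed, connected and oriented, of dimension $n=10-d\le7$. In the absence of sources, the no-go theorem of [15] shows that nothing is lost by omitting fluxes and warping.

The duality bundle is a homomorphism $\rho:\Gamma=\pi_1(X)\to \mathrm{GL}(2,\mathbb Z)$. The axio-dilaton $\tau$ is a $\rho$-equivariant map from the universal cover of $X$ to the hyperbolic plane $(\mathbb H,g_{\mathbb H})$. The field equations say that $\tau$ is harmonic and that $\mathrm{Ric}=\frac12\tau^*g_{\mathbb H}$. Since $\mathbb H$ is negatively curved, the Bochner formula for harmonic maps [16] gives

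$$\tfrac12\nabla^2|d\tau|^2\ \ge\ |\nabla d\tau|^2+\tfrac12|\tau^*g_{\mathbb H}|^2 .$$

Both sides are functions on $X$, and integration shows that $\tau$ is constant. Hence $X$ is Ricci-flat, and $M=\rho(\Gamma)$ fixes $\tau$. So $M$ is conjugate to $C_m$ or $D_m\subset \mathrm O(2)$. Only this conjugacy class matters below, so the theorem holds for every embedding of $M$ in $\mathrm{GL}(2,\mathbb Z)$.

Let $E=\mathbb R^2$ be the resulting representation of $\Gamma$, and let $\delta=\det E$. We call an element *even* if $\delta=1$ on it, and *odd* otherwise. The even elements form a subgroup $\Gamma_+$, which acts on $E\simeq\mathbb C$ by a character $\chi$ of order $m$. We write $\zeta_k=e^{2\pi i/k}$.

### 2.2 The holonomy

The fermions are defined by a $\mathrm{Spin}\text{-}\mathrm{GL}^+(2,\mathbb Z)$ structure [5,6], which exists if and only if

$$w_2(X)=w_2(E). \tag{1}$$

The supersymmetry parameters transform in $\mathbf{16}\otimes\Delta$, where $\Delta=\mathbb R^2$ is a representation of $\mathrm{Pin}^+(2)$. A rotation of $E$ by $\theta$ lifts to a rotation of $\Delta$ by $\theta/2$, and a reflection lifts to a reflection. For constant $\tau$ the unbroken supersymmetries are the parallel sections.

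If $m=1$, then $\rho$ lifts to $\mathrm{Pin}^+(2)$ and $\Delta$ splits into two real lines. Supersymmetry then means that $X$ has a spin structure with a parallel spinor. From now on $m\ge2$.

Let $H$ be the holonomy group of $TX\oplus E$. It acts on $T=T_pX\oplus\mathbb R^{7-n}$, trivially on the second summand.

**Proposition 1.** *Every supersymmetric structure on $(X,\rho)$ arises from a decomposition*

$$T=\delta\oplus\mathcal T,\qquad \mathcal T\simeq\mathbb C^3,\qquad \Lambda^3_{\mathbb C}\mathcal T\simeq E, \tag{2}$$

*in which even elements of $H$ act unitarily on $\mathcal T$ and odd elements act antiunitarily. Conversely, every such decomposition defines a supersymmetric structure.*

*Orient $E$ so that $\det\mathcal T=\chi$ on even elements. Let $p$ and $p'$ be the multiplicities of the characters $1$ and $\chi$ of the even subgroup in $\mathcal T$, and set $\nu=1+p+p'$. Then*

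$$Q=4\nu\ \text{ for } M=C_m,\qquad Q=2\nu\ \text{ for } M=D_m. \tag{3}$$

*Proof.* Under $\mathrm{Spin}(1,2)\times\mathrm{Spin}(7)$ we have $\mathbf{16}=\mathbf 2\otimes\mathbf 8$. Thus $Q=2\dim\mathrm{Hom}(\Delta,\mathbf 8)$, where the maps are equivariant for the lifted holonomy.

Let $\phi\ne0$ be such a map. The symmetric matrix $\phi^T\phi$ commutes with a rotation by $\pi/m$, so it is a scalar. After rescaling, $\phi$ is an orthonormal pair of spinors $(\psi_1,\psi_2)$.

The group $\mathrm{Spin}(7)$ is transitive on such pairs, with stabilizer $\mathrm{SU}(3)$ [17]. With Clifford generators $e_a$ and $\psi=\psi_1+i\psi_2$, form the bilinears

$$v_a=\psi_1^Te_a\psi_2,\qquad \omega_{ab}=\psi_1^Te_{ab}\psi_2,\qquad \Omega_{abc}=\psi^Te_{abc}\psi .$$

They give a unit vector $v$ and an $\mathrm{SU}(3)$ structure on $v^\perp$, and they determine the pair up to an overall sign. Both $v$ and $\omega$ transform in $\Lambda^2\Delta=\delta$, while $(\mathrm{Re}\,\Omega,\mathrm{Im}\,\Omega)$ transforms in $\mathrm{Sym}_0^2\Delta=E$. This is (2).

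Conversely, (2) supplies a triple $(v,\omega,\Omega)$ with these transformation rules. Each spin lift of $h\in H$ then acts on the plane of $\psi_1,\psi_2$ by a $\mathrm{Pin}^+$ lift of $\rho(h)$. Pairing the two lifts gives a homomorphism $H\to(\mathrm{Spin}(n)\times\mathrm{Pin}^+(2))/\mathbb Z_2$. This is the required structure, and $\phi$ is invariant.

For the even subgroup, $\Delta_{\mathbb C}=\lambda\oplus\bar\lambda$ with $\lambda^2=\chi$, and

$$\mathbf 8_{\mathbb C}=\bar\lambda\otimes\Lambda^\bullet\mathcal T=\bar\lambda\otimes\left(1\oplus\mathcal T\oplus\chi\bar{\mathcal T}\oplus\chi\right).$$

So $\lambda$ and $\bar\lambda$ each occur $\nu$ times, which gives (3) in the cyclic case. In the dihedral case $\Delta_{\mathbb C}$ is induced from $\lambda$, and (3) follows from Frobenius reciprocity. ∎

Suppose $p\ge1$. Then $\mathcal T=1\oplus W$ with $W\simeq\chi\bar W$, and so $p'=p-1$. This leaves four types of action of the even subgroup:

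| type | $\mathcal T$ | $\nu$ |
|---|---|---|
| I | $1\oplus1\oplus\chi$ | 4 |
| II | $1\oplus W$, with no invariants in $W$ | 2 |
| III | $\chi\oplus\chi\oplus\bar\chi$ | 3 if $m\ge3$; 4 if $m=2$ |
| IV | $p=0$ and $p'\le1$ | 1 or 2 |

In types I and III the holonomy is finite, so $X$ is flat.

Odd elements act on the invariant subspace $\mathbb C^p\subset\mathcal T$ by complex conjugation, so in the dihedral case this subspace is $p$ copies of $1\oplus\delta$. Harmonic one-forms on $X$ are parallel. Counting invariants in $T$ therefore gives

$$b_1(X)+7-n=\begin{cases}2p+1,& M=C_m,\\ p,& M=D_m.\end{cases} \tag{4}$$

### 2.3 The obstruction to a spin structure

Let $N\subset\Gamma_+$ be generated by the commutators of $\Gamma_+$ and the squares of odd elements. The character $\chi$ is trivial on $N$. Call $g\in\Gamma_+$ an *obstruction* if

$$\chi(g)=-1,\qquad g^2\in N .$$

**Proposition 2.** *$X$ is non-spin if and only if $\Gamma$ contains an obstruction.*

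*Proof.* By (1), $X$ is spin exactly when $\rho$ lifts to $\mathrm{Pin}^+(2)$. A lift restricts to a character $\lambda$ of $\Gamma_+$ with $\lambda^2=\chi$. This character is trivial on $N$, because lifted reflections square to one.

Conversely, suppose such a $\lambda$ is given. In the cyclic case it is already a lift. In the dihedral case choose an odd element $s$. The identity $(\gamma s)^2=\gamma(s\gamma s^{-1})s^2$ gives $\lambda(s\gamma s^{-1})=\lambda(\gamma)^{-1}$ for even $\gamma$. So sending $s$ to a lift of $\rho(s)$ extends $\lambda$ to a lift of $\rho$.

Finally, a character of the finitely generated abelian group $\Gamma_+/N$ has a square root exactly when it is trivial on the elements of order two. ∎

In particular $X$ is spin when $m$ is odd. It is also spin when $\rho$ factors through $\mathbb Z$. The latter applies to the mapping tori $(T^6\times S^1)/\mathbb Z_2$ and $(Y\times S^1)/\mathbb Z_k$, with $Y$ a K3 surface or a Calabi–Yau threefold, in section 3 of [1]. They are supersymmetric as stated there, but they are described as non-spin and are in fact spin.

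We will repeatedly use one property of obstructions. The $\delta$-isotypic part of $TX$ splits off the universal cover as a Euclidean factor. An even element $\gamma$ acts on this factor by a translation $y(\gamma)$, and an odd element acts by a point inversion. The homomorphism $y$ therefore vanishes on $N$, and

$$y(g)=0\quad\text{for every obstruction } g. \tag{5}$$

For cyclic $M$, $y$ is the translation along all the invariant directions.

### 2.4 A non-spin vacuum with non-abelian monodromy

Take $z_1,z_2\in\mathbb C/\mathbb Z[i]$ and $y_1,y_2\in\mathbb R/\mathbb Z$, and let $\eta=(1+i)/2$. Define

$$\begin{aligned}
r&=(-z_1,\ iz_2;\ y_1+\tfrac14,\ y_2),\\
g&=(z_1+\tfrac12,\ -z_2;\ y_1,\ y_2),\\
s&=(\bar z_1+\tfrac i2,\ \bar z_2+\eta;\ -y_1,\ -y_2).
\end{aligned} \tag{6}$$

These generate $D_4\times\mathbb Z_2$, and the action on $T^6$ is free:

- For $j\not\equiv0 \bmod 4$, the element $r^jg^l$ shifts $y_1$, while $g$ shifts $z_1$.
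- For even $j$, the element $r^jg^ls$ sends $z_2\mapsto\pm(\bar z_2+\eta)$, which has no fixed point.
- For odd $j$, it shifts $\mathrm{Im}\,z_1$ by one half.

Let $E$ be the real plane of $dz_1\wedge dz_2$, so that $M=D_4$. Then (2) holds with $v$ along $y_1$, and with $y_2$ paired with a spacetime direction. The type is II, so $Q=4$.

Read on $\mathbb R^6$, the formulas (6) give $rgr^{-1}=g^{-1}$. Thus $g^2$ is a commutator, and $g$ is an obstruction. We obtain a four-dimensional $\mathcal N=1$ vacuum on a flat non-spin manifold, with $\tau$ frozen at $i$.

## 3 Constraints on the monodromy

We now show that no vacuum exceeds the tables. The values of $Q$ follow from (3) and the list of types, and the absence of non-spin vacua for $m=3$ follows from Proposition 2.

We use the standard structure of compact Ricci-flat manifolds [18]. The universal cover is the product of a Euclidean space and a compact simply connected manifold with finite isometry group. The Albanese map to $T^{b_1}$ is a fibre bundle with connected fibres, and it is locally a Riemannian product.

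### 3.1 Vacua confined to three dimensions

Types III and IV require $n=7$. For dihedral $M$ this follows from (4) with $p=0$. For cyclic $M$, equation (4) leaves one other case: $n=6$ and $TX=\mathcal T$. Then $X$ is a Ricci-flat Kähler threefold with $h^{1,0}=h^{3,0}=0$. Its holomorphic Euler characteristic is $1+h^{2,0}>0$, whereas Riemann–Roch gives $c_1c_2/24=0$. So this case does not occur.

Every vacuum of type III is spin. Indeed, by (5) an obstruction would act trivially on the line $\delta$ and with linear part $-1$ on $\mathcal T$, so it would have a fixed point.

A dihedral vacuum of type III cannot have $m=3$ or $6$. Otherwise some holonomy element $h$ would satisfy $1+h+h^2=0$ on $\mathcal T$. The holonomy group is $D_m$, so the linear part of an odd element is an involution that inverts $h$. An odd element also has a fixed point on the line $\delta$. This contradicts Lemma B of the appendix with $U=\mathcal T$. Hence $Q=6$ requires $M=D_4$.

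### 3.2 Cyclic monodromy

In type I we have $TX=\mathbb R^{n-2}\oplus E$. An oriented flat surface has trivial holonomy, so $n\ge3$ and $d\le7$. By (5) an obstruction would have a fixed point, so $X$ is spin.

In type II we have $TX=\mathbb R^{n-4}\oplus W$, so $d\le6$. The fibre $S$ of the Albanese map $X\to T^{n-4}$ is a Ricci-flat Kähler surface, and its canonical bundle is determined by $\chi|_{\pi_1(S)}$. It is a torus, a K3 surface, an Enriques surface or a bielliptic surface [19].

If $n=4$, then $X=S$ has $b_1=0$ and non-trivial canonical bundle. It is therefore an Enriques surface, which has $M=C_2$ and is non-spin. This completes the bounds for cyclic monodromy.

By (5), any obstruction lies in $\pi_1(S)$. The following lemma describes the resulting geometry, and we will need it in the dihedral case.

**Lemma 3.** *Consider a cyclic vacuum of type II in which $\chi(g)=-1$ for some $g\in\pi_1(S)$. Then one of the following holds.*

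1. *$S$ is an Enriques surface, and $m\in\{2,4\}$.*
2. *$S$ is bielliptic with canonical bundle of order two, and $X$ is flat. Moreover $W=L_\alpha\oplus L_\beta$, where $\Gamma$ acts on the two complex lines by characters $\alpha,\beta$. The character $\alpha$ has order 2 or 4 and is trivial on $\pi_1(S)$.*

*Proof.* The canonical bundle of $S$ is non-trivial, so $S$ is Enriques or bielliptic.

In the Enriques case $\Gamma$ acts holomorphically on the covering K3 surface through a finite group, in which the Enriques involution $\iota$ is central. Suppose $3\mid m$. This group then contains an element $h$ of 3-power order with $\chi(h)\ne1$. The holomorphic Lefschetz number of $h\iota$ is $1-\chi(h)^{\pm1}\ne0$, so $h\iota$ has a fixed point. But $\iota$ is an odd power of $h\iota$ and acts freely, a contradiction.

In the bielliptic case $\pi_1(S)$ acts on one line $L_\alpha$ through a lattice $L$ of translations. The kernel of this action is a lattice of translations of the orthogonal line $L_\beta$ [19]. So $\chi|_{\pi_1(S)}$ is a character of $L$.

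Since $\pi_1(S)$ is normal, $\Gamma$ preserves both lines. We have $\alpha\neq1$ because $W$ has no invariants. Conjugation by $\gamma\in\Gamma$ multiplies $L$ by $\alpha(\gamma)$ and preserves $\chi$. Thus $\chi|_{\pi_1(S)}$ factors through $L/(1-\zeta_k)L$, where $k$ is the order of $\alpha$. For $k=2,3,4,6$ this group is $\mathbb Z_2^2,\ \mathbb Z_3,\ \mathbb Z_2,\ 0$. As $\chi$ takes the value $-1$, we must have $k=2$ or $4$. ∎

### 3.3 Dihedral monodromy with eight supercharges

In type I, equation (4) gives $n\ge5$. We examine $n=5$ and $n=6$.

**Five dimensions.** Here $TX=\delta^{\oplus3}\oplus E$. The two summands have no common constituent, so each is spanned by lattice vectors, and $\Gamma$ projects to a wallpaper group acting on $E$.

An odd element has a fixed point on $\delta^{\oplus3}$, so it has none on $E$. The wallpaper group therefore contains no reflection. By Lemma A it is $pgg$, and $M=D_2$. By (5) an obstruction would have a fixed point, so $X$ is spin.

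**Four dimensions.** Here $TX=1\oplus\delta^{\oplus3}\oplus E$. Let $x:\Gamma\to\mathbb Z$ be the translation along the invariant direction, normalized to be surjective. We show that an obstruction $g$ forces $M=D_2$.

Squares of odd elements have $\chi=1$ and $y=0$. Their $x$-values generate $2\mathbb Z$, because the odd elements generate $\Gamma$. Multiplying $g$ by such squares, we obtain an even element $g'$ with

$$\chi(g')=-1,\qquad y(g')=0,\qquad x(g')\in\{0,1\}.$$

If $x(g')=0$, then $g'$ has a fixed point. So $x(g')=1$, and $\Gamma$ is generated by $g'$ and $\Gamma_0=\ker x$.

The group $\Gamma_0$ contains odd elements, and it is the fundamental group of a flat five-manifold with tangent representation $\delta^{\oplus3}\oplus E$. By the five-dimensional argument, $\rho(\Gamma_0)$ is $D_1$ or $D_2$. Adjoining $\rho(g')=-1$ gives $M=D_2$.

### 3.4 Dihedral monodromy with four supercharges

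In type II, equation (4) gives $n\ge6$. It remains to show that a vacuum with $n=6$ and $M=D_6$ is spin. Here

$$TX=\delta^{\oplus2}\oplus W,\qquad b_1(X)=0. \tag{7}$$

The double cover defined by $\Gamma_+$ is a cyclic vacuum of type II, and its Albanese fibre $S$ has $\pi_1(S)=\ker y$.

Suppose that $g$ is an obstruction. By (5) it lies in $\pi_1(S)$. Since $m=6$, we are in case 2 of Lemma 3. From $\chi=\alpha\beta$ and $\alpha^4=1$, some even element $h$ has $\beta(h)=\zeta_3$.

The subgroup $\pi_1(S)$ is normal in $\Gamma$, so odd elements also preserve $L_\alpha$ and $L_\beta$. Being antiunitary, they act on each line with a reflection as linear part. They have fixed points on $\delta^{\oplus2}$. By Lemma B with $U=L_\beta$, they have no fixed point on $L_\alpha$.

Both $L_\beta$ and $\delta^{\oplus2}$ are spanned by lattice vectors, so $\Gamma$ acts on $L_\alpha$ through a wallpaper group. This group has glides and non-trivial rotations but no reflections, so it is $pgg$. By Lemma A its translations are products of squares of glides and their inverses.

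Now $g$ acts on $L_\alpha$ by a translation. Multiplying it by squares of odd elements, we obtain $g'$ that acts trivially on $L_\alpha\oplus\delta^{\oplus2}$ and has $\beta(g')=\chi(g')=-1$. This element has a fixed point, a contradiction.

All the bounds in the theorem are now proved.

## 4 Further examples

Taking the product with a circle lowers $d$ without changing $M$, $Q$ or the spin type. It therefore suffices to realize each entry of the tables in its highest dimension.

### 4.1 Toroidal quotients

Use coordinates $(z_1,z_2,z_3;t)$ on $T^6\times\mathbb R/\mathbb Z$, and let

$$r=(\alpha_1z_1,\ \alpha_2z_2,\ \alpha_3z_3;\ t+\tfrac1{12}).$$

The lattice for $z_j$ is $\mathbb Z[\zeta_3]$ if $\alpha_j$ has order 3 or 6, and $\mathbb Z[i]$ otherwise. We adjoin a generator $s$ that sends $t\mapsto-t$, and in rows 4–7 a generator $g$ that fixes $t$. Their actions on the $z_j$ are listed below. The duality bundle is the real plane of $dz_1\wedge dz_2\wedge dz_3$, so (2) holds.

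| row | $s$ | $g$ | $(\alpha_1,\alpha_2,\alpha_3)$ | $M$ | $Q$ | $d$ |
|---|---|---|---|---|---|---|
| 1 | $(\bar z_1+\eta,\bar z_2,\bar z_3)$ | none | $(-1,1,1)$ | $D_2$ | 8 | 5 |
| | | | $(-1,\zeta_6,1),(-1,i,1),(-1,\zeta_3,1)$ | $D_3,D_4,D_6$ | 4 | 4 |
| 2 | $(\bar z_1+\eta,i\bar z_2+\eta,\bar z_3)$ | none | $(i,i,1)$ | $D_2$ | 4 | 4 |
| | | | $(i,i,\zeta_6),(i,i,i),(i,i,\zeta_3)$ | $D_3,D_4,D_6$ | 2 | 3 |
| | | | $(i,i,-i)$ | $D_4$ | 6 | 3 |
| 3 | $(\bar z_1,\bar z_2+\frac12,\bar z_3)$ | none | $(\zeta_m,1,1)$ | $D_m$ | 8 | 4 |
| 4 | $(\bar z_1+\frac i2,\bar z_2+\eta,\bar z_3)$ | $(z_1+\frac12,-z_2,z_3)$ | $(-1,1,1),(-1,i,1)$ | $D_2,D_4$ | 4 | 4 |
| | | | $(-1,i,i),(-1,1,i),(-1,1,\zeta_3)$ | $D_2,D_4,D_6$ | 2 | 3 |
| 5 | $(\bar z_1,\bar z_2,\bar z_3+\frac12)$ | $(z_1+\frac12,-z_2,z_3)$ | $(-1,\zeta_3,1)$ | $D_6$ | 4 | 3 |
| 6 | $(\bar z_1,\bar z_2+\frac12,\bar z_3)$ | $(-z_1,z_2,z_3+\frac12)$ | $(i,1,1),(\zeta_6,1,1)$ | $D_4,D_6$ | 8 | 3 |
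| 7 | $(\bar z_1+\frac12,\bar z_2,\bar z_3)$ | $(-z_1,z_2+\frac12,z_3)$ | $(1,1,1)$ | $D_2$ | 8 | 4 |

The value of $Q$ follows from (3), with $\chi(r)=\alpha_1\alpha_2\alpha_3$ and $\chi(g)=-1$. The value of $d$ is obtained by dropping the circles $\mathrm{Re}\,z_j$ on which the group acts trivially.

**The actions are free.** On the torus, $r^{12}=s^2=g^2=1$ and $srs=r^{-1}$, and $g$ is central. To check these relations, note that modulo $\mathbb Z[i]$ the point $\eta$ has order two and is fixed by conjugation and by multiplication by $i$.

Every non-trivial element $r^jg^l$ shifts $t$ or one of the $z$'s. Each element $r^jg^ls$ shifts a real coordinate by one half:

- In row 1 it is the real or imaginary part of $z_1$.
- In row 2 it is a component of $z_1$ for even $j$, and of $z_2$ for odd $j$.
- In row 4 it is a component of $z_2$ for even $j$, and $\mathrm{Im}\,z_1$ for odd $j$.
- In rows 3 and 6 it is $\mathrm{Re}\,z_2$, and in row 5 it is $\mathrm{Re}\,z_3$.
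- In row 7 it is $\mathrm{Re}\,z_1$ for $l=0$, and $\mathrm{Re}\,z_2$ for $l=1$.

**Rows 1–3 are spin.** An even element of $\Gamma$ that does not translate $t$ is a pure translation. By (5) there is no obstruction.

**Rows 4–7 are non-spin.** Read the formulas on $\mathbb R^7$. In rows 4 and 5 we have $rgr^{-1}=g^{-1}$. In row 6 we have $g^2=(gs)^2s^{-2}$, and in row 7 we have $g^2=(gs)^2$. In each case $g$ is an obstruction.

This realizes every dihedral entry except the spin vacuum with $M=D_2$ and $Q=2$.

### 4.2 Curved quotients

For the missing entry, take the Calabi–Yau threefold

$$Y=\{x_0^2+\dots+x_4^2=0,\ \ x_5^4=F(x_0,\dots,x_4)\}\subset\mathbb P^5,$$

where $F$ is a generic real quartic. Give it the Ricci-flat metric in the hyperplane class. On $Y\times S^1$ let $r$ send $x_5\mapsto-x_5$ and $t\mapsto t+\frac12$. Let $s$ be complex conjugation combined with $t\mapsto-t$.

Both $s$ and $rs$ induce conjugation on a quadric with no real points, so the action is free. The element $r$ reverses the holomorphic three-form, so $M=D_2$. Since $\mathcal T$ is irreducible, $Q=2$. By (5) the quotient is spin.

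There are also curved four-dimensional $\mathcal N=1$ vacua, and we record two.

(a) Take the K3 surface $\{x_0^2+\dots+x_3^2=0,\ x_4^3=F(x_0,\dots,x_3)\}\subset\mathbb P^4$, with $F$ a generic real cubic. Combine $x_4\mapsto\zeta_3x_4$ with a translation of order three on $T^2$, and combine conjugation with $-1$ on $T^2$. The action is free for the same reason as above. The quotient is a spin vacuum with $M=D_3$.

(b) Hitchin [20] found a K3 surface with a free isometric action of $\mathbb Z_2^2$, generated by an Enriques involution $\iota$ and an antiholomorphic involution $\sigma$. Let $\iota$ act trivially on $T^2$, and let $\sigma$ act by $-1$. The quotient of $\mathrm{K3}\times T^2$ has $M=D_2$. It is non-spin, because $\iota$ is an obstruction.

### 4.3 The cyclic entries

Omitting $s$ replaces $D_m$ by $C_m$ and doubles $Q$. In rows 1–5 and in the threefold example it preserves the spin type, since the obstructions in rows 4 and 5 do not involve $s$. Any torus $z_j$ on which the remaining group acts trivially can then be dropped. We obtain:

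- $Q=16$ in $d=7$, from row 3;
- spin vacua with $Q=8$ in $d=5$, from the $Q=4$ lines of rows 1 and 2;
- non-spin vacua with $Q=8$ in $d=5$, from row 4 for $C_4$ and row 5 for $C_6$;
- all the entries with $Q=4$, from the dihedral vacua with $Q=2$.

The quotient by $r$ alone, with $(\alpha_1,\alpha_2,\alpha_3)=(\zeta_m,\zeta_m,\bar\zeta_m)$, gives $Q=12$ for $m=3,4,6$. The Enriques surface supplies the last entry. This completes the proof of the theorem. ∎

## 5 Spectra and unoriented duals

### 5.1 The massless spectrum with $\mathcal N=1$

By (7) and the structure theorem, every four-dimensional $\mathcal N=1$ vacuum with $m\ge2$ is a quotient $X=(Y\times T^2)/G$. Here $G$ is finite and $Y$ is K3 or $T^4$. As representations of $G$,

$$H^1(T^2)=\delta^{\oplus2},\qquad H^2_+(Y)=\delta\oplus E,$$

and $H^1(Y)$ contains neither $1$ nor $\delta$.

For $R=1,\delta,E$ let $\mu_R=\dim(H^2_-(Y)\otimes R)^G$, and let $\kappa=\dim(H^1(Y)\otimes E)^G$. Set $\epsilon=1$ if $m=2$, and $\epsilon=0$ otherwise.

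The two-forms transform in $E$, the self-dual four-form in $\delta$, and $\tau$ in $\mathrm{Sym}^2_0E$. The Ricci-flat deformations of $Y$ form $\mathbb R\oplus(H^2_+\otimes H^2_-)$. Keeping the invariant zero modes gives:

| field | real scalars | vectors |
|---|---|---|
| metric | $4+\mu_\delta+\mu_E$ | 0 |
| $\tau$ | $\epsilon$ | 0 |
| $B_2,C_2$ | $1+\epsilon+\mu_E+2\kappa$ | $\kappa$ |
| $C_4$ | $1+\mu_\delta$ | $\mu_1$ |

Odd elements have fixed points on $T^2$, so they act freely on $Y$. By the $G$-signature theorem their trace on $H^2_-$ equals their trace on $H^2_+$, which is $-1$. Averaging over $G$ gives $\mu_\delta=\mu_1+1$. The numbers of vector and chiral multiplets are therefore

$$n_V=\mu_1+\kappa,\qquad n_C=n_V+4+\epsilon+\mu_E. \tag{8}$$

In particular, every such vacuum has at least four more chiral multiplets than vector multiplets.

- The vacuum (6) has $\mu_1=0$ and $\kappa=\mu_E=1$, so $(n_V,n_C)=(1,6)$.
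- In example (a) the cohomology invariant under the order-three element has rank two. Thus $\mu_1=0$ and $\mu_E=9$, giving $(0,13)$.
- In example (b) all three involutions have trace $-1$ on $H^2_-$. Thus $\mu_1=4$ and $\mu_E=10$, giving $(4,19)$.

### 5.2 M-theory and IIA

On a further circle the vacuum is dual to M-theory on the flat torus bundle $Z\to X$ defined by $\rho$. The tangent bundle of $Z$ is the pull-back of $TX\oplus E$. By (1),

$$w_1(Z)=w_1(E),\qquad w_2(Z)=0 .$$

So $Z$ is always $\mathrm{Pin}^+$, and it is non-orientable exactly when $M$ contains a reflection.

M-theory also requires an orientation-twisted integral lift of $w_4(Z)$ [21,22], and vanishing flux requires a lift that is torsion. Since $n\le7$, the fourth Wu class of $X$ vanishes, so $w_4(X)=w_2(X)^2$. Also $w_3(X)=\mathrm{Sq}^1w_2(E)=w_1(E)w_2(E)$. The Whitney formula then gives

$$w_4(Z)=w_1(E)^2\,w_2(E).$$

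This is the reduction of the product of the integral Bockstein of $w_1(E)$ with the twisted Euler class of $E$, and that product is 2-torsion. Every vacuum in the theorem therefore satisfies flux quantization with zero field strength.

If $M$ consists of diagonal matrices, then $E$ is a sum of real line bundles with classes $a,b\in H^1(X,\mathbb Z_2)$. Reducing on the first circle gives IIA on a circle bundle $\widetilde X\to X$ with

$$w_1(\widetilde X)=b,\qquad w_2(\widetilde X)=ab .$$

The bundle has a section, so these classes can be tested on $X$. Thus $\widetilde X$ is $\mathrm{Pin}^+$ if and only if $ab=0$, and it is $\mathrm{Pin}^-$ if and only if $b(a+b)=0$. For $M=C_2$ we have $a=b$, which extends the $\mathrm{Pin}^-$ result of [1] to all such vacua.

In example (b), by contrast, $X$ contains $\mathrm{K3}/\mathbb Z_2^2$. Since K3 is simply connected, $H^2(B\mathbb Z_2^2,\mathbb Z_2)$ injects into the cohomology of this quotient. Both $ab$ and $b(a+b)$ are then non-zero. The IIA dual is supersymmetric, although its internal manifold has neither pin structure.

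## 6 Outlook

The existence of smooth supersymmetric IIB vacua in $d\ge3$ comes down to two pieces of data: the decomposition (2), and an element of order two in an abelian quotient of $\Gamma_+$. The new vacua with non-abelian monodromy have fixed string coupling and no branes or orientifold planes.

Their quantum consistency deserves further study. We checked flux quantization, and $Z$ has zero Euler characteristic. With reflections, however, the D3-brane charge on a six-manifold is valued in $\mathbb Z_2$, and we have not computed the corresponding torsion tadpole. We have also not considered non-perturbative superpotentials.

It would also be useful to count the deformation families within each entry of the tables, together with their discrete theta angles, as was done in [3] for sixteen supercharges. In two dimensions the two spinor chiralities are independent, and the argument of Proposition 1 would have to be repeated for $\mathrm{Spin}(8)$.

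## Appendix: Two crystallographic facts

**Lemma A.** *A wallpaper group with orientation-reversing elements but no reflections is $pg$ or $pgg$, with point group $D_1$ or $D_2$ respectively. The translations of $pgg$ are generated by squares of glides.*

*Proof.* The first statement is read off from the list of the seventeen wallpaper groups. Up to affine equivalence, $pgg$ is generated by $z\mapsto\bar z+\eta$ and $z\mapsto-\bar z+\eta$, and its translation lattice is $\mathbb Z[i]$. The squares of these two glides are the translations by $1$ and $i$. ∎

**Lemma B.** *Let $\Gamma$ be the fundamental group of a compact flat manifold, and let $U\subset\mathbb R^n$ be a subspace invariant under the holonomy. Suppose a holonomy element $h$ satisfies $1+h+h^2=0$ on $U$. Let $\gamma\in\Gamma$ have as linear part a non-trivial involution $\sigma$ with $\sigma h\sigma=h^{-1}$ on $U$. Then $\gamma$ has no fixed point on $\mathbb R^n/U$.*

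*Proof.* Otherwise $\gamma^2$ is the translation by a lattice vector $v\in U$ with $\sigma v=v$. The vector $hv$ is also in the lattice. Compose $\gamma$ with the translation by $hv$. The square of this composition is the translation by

$$hv+\sigma hv+v=(h+h^{-1}+1)v=0 .$$

So $\Gamma$ contains an element of order two, which is impossible because $\Gamma$ is torsion-free. ∎

## References

[1] P. Cheng, I. V. Melnikov and R. Minasian, *Flat F-theory and friends*, arXiv:2306.00865.

[2] D. R. Morrison and C. Vafa, *Compactifications of F-theory on Calabi–Yau threefolds II*, hep-th/9603161.

[3] M. Montero and H. Parra De Freitas, *New supersymmetric string theories from discrete theta angles*, arXiv:2209.03361.

[4] T. Pantev and E. Sharpe, *Duality group actions on fermions*, arXiv:1609.00011.

[5] Y. Tachikawa and K. Yonekura, *Why are fractional charges of orientifolds compatible with Dirac quantization?*, arXiv:1805.02772.

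[6] A. Debray, M. Dierigl, J. J. Heckman and M. Montero, *The anomaly that was not meant IIB*, arXiv:2107.14227.

[7] I. García-Etxebarria and D. Regalado, *N=3 four dimensional field theories*, arXiv:1512.06434.

[8] C. Vafa and E. Witten, *Dual string pairs with N=1 and N=2 supersymmetry in four dimensions*, hep-th/9507050.

[9] A. Dabholkar and J. Park, *Strings on orientifolds*, hep-th/9604178.

[10] A. Moroianu, *Parallel and Killing spinors on Spin$^c$ manifolds*, Commun. Math. Phys. 187 (1997) 417.

[11] A. Moroianu and U. Semmelmann, *Parallel spinors and holonomy groups*, math/9903062.

[12] R. Lutowski and B. Putrycz, *Spin structures on flat manifolds*, arXiv:1411.7799.

[13] K. Oguiso and J. Sakurai, *Calabi–Yau threefolds of quotient type*, Asian J. Math. 5 (2001) 43.

[14] K. Hashimoto and A. Kanazawa, *Calabi–Yau threefolds of type K (I): Classification*, arXiv:1409.7601.

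[15] J. Maldacena and C. Nuñez, *Supergravity description of field theories on curved manifolds and a no go theorem*, hep-th/0007018.

[16] J. Eells and J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964) 109.

[17] T. Friedrich, I. Kath, A. Moroianu and U. Semmelmann, *On nearly parallel $G_2$-structures*, J. Geom. Phys. 23 (1997) 259.

[18] A. E. Fischer and J. A. Wolf, *The structure of compact Ricci-flat Riemannian manifolds*, J. Diff. Geom. 10 (1975) 277.

[19] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.

[20] N. Hitchin, *Compact four-dimensional Einstein manifolds*, J. Diff. Geom. 9 (1974) 435.

[21] E. Witten, *The "parity" anomaly on an unorientable manifold*, arXiv:1605.02391.

[22] D. S. Freed and M. J. Hopkins, *Consistency of M-theory on nonorientable manifolds*, arXiv:1908.09916.
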